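\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ft}{\mathbf{t}}
\newcommand{\fu}{\mathbf{u}}
\newcommand{\fb}{\mathbf{b}}
\newcommand{\fr}{\mathbf{r}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Super-Arrhenius relaxation of the Ising model\\ on critical Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henley predicted in 1985 that Ising spins on a critical percolation cluster relax over logarithmic energy barriers, so that the logarithm of the relaxation time is quadratic in the inverse temperature $\beta$. We prove this singular dynamic scaling in the mean-field setting and determine the constant. On a critical Galton-Watson tree conditioned to survive, with superexponential offspring tails, the root spin decorrelates under Glauber dynamics at time $\exp((2/\log\lambda+o(1))\beta^2)$, where $\lambda$ does not depend on the offspring distribution. Because of the entropy of domain walls, the constant is half of what the energy barrier suggests. We also obtain the crossover from Arrhenius to super-Arrhenius behaviour on trees of given size, and the exponential tail rate at which universality breaks down. The results are applied to critical Erd\H{o}s-R\'enyi graphs.

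\emph{AMS 2020 subject classifications: Primary 60K35; Secondary 60J80, 82C20, 82C44.}
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph and $\beta>0$. The \emph{Ising measure} $\pi$ on $\{-1,1\}^V$ gives the configuration $\sigma$ a probability proportional to $\exp(\beta\sum_{uv\in E}\sigma_u\sigma_v)$. Under \emph{Glauber dynamics}, every spin is resampled at rate one from its conditional distribution under $\pi$ given the other spins. This Markov chain is reversible, and the inverse of its spectral gap is the \emph{relaxation time} $\trel(G,\beta)$.

This paper concerns the limit $\beta\to\infty$ when $G$ is a critical random tree. Throughout, $\xi$ is an offspring distribution such that
\begin{equation}\label{hyp}
\sum_{i\ge0}i\xi(i)=1,\qquad \xi(1)<1,\qquad a:=-\lim_{d\to\infty}\frac1d\log\xi([d,\infty))\ \mbox{ exists in }(0,\infty].
\end{equation}
We use the convention $1/\infty=0$. Bounded and Poisson distributions have $a=\infty$. We write $T$ for a Galton-Watson tree with offspring distribution $\xi$, and $T_n$ for $T$ conditioned to have $n$ vertices, where $n$ is always such that this event has positive probability. The \emph{Kesten tree} $T_*$, i.e.\ $T$ conditioned to survive \cite{Kes}, has a spine $\rho=v_0,v_1,\ldots$ of vertices with independent numbers of children of law $(i\xi(i),i\ge1)$. The children off the spine are the roots of independent copies of $T$. For binomial $\xi$, these trees are the critical percolation clusters and the incipient infinite cluster of a rooted regular tree.

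Neutron scattering on a diluted magnet near its percolation threshold revealed anomalously slow relaxation \cite{AGU}. Henley \cite{Hen} argued that the energy barrier for overturning a domain of linear size $L$ on a critical cluster is proportional to $\log L$, with a coefficient that is a new geometric parameter of the cluster. See also Rammal and Benoit \cite{RB}. The thermal correlation length is of order $e^{2\beta}$ in the graph distance. The logarithm of the relaxation time should therefore be of order $\beta^2$, so that the effective dynamic exponent diverges. This prediction is called \emph{singular dynamic scaling}.

The closest rigorous results are those of Berger, Kenyon, Mossel and Peres \cite{BKMP}. They bounded $\trel$ in terms of the cut-width of $G$, and they proved that $\log\trel$ is of order $\beta\log n$ on complete regular trees with $n$ vertices at low temperature. Ding, Lubetzky and Peres \cite{DLP} treated regular trees at their critical temperature. We are not aware of earlier sharp asymptotics on critical random trees. Section \ref{secdisc} compares our methods with those of \cite{BKMP}.

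Our results involve one absolute constant. A \emph{branch} of a tree at a vertex $v$ consists of $v$ together with one component of the tree minus $v$. Define the \emph{rank} $s(\fu)$ of a finite tree $\fu$ recursively: it is $0$ if $\fu$ has no edge, it is at least $1$ otherwise, and for $k\ge1$ it is at least $k+1$ if and only if some vertex has three branches of rank at least $k$. This is Parsons' recursion \cite{Par} for the search number. Let $U$ be a Galton-Watson tree with $0$ or $2$ children with probability $1/2$ each, with an extra edge attached below its root. We show in Proposition \ref{proplambda} that
\begin{equation}\label{lambda}
\lambda:=\lim_{k\to\infty}\bP(s(U)>k)^{-1/k}\quad\mbox{exists, and}\quad 2<\sqrt{32/7}\le\lambda\le 8/3 .
\end{equation}
An exact recursion for these probabilities suggests $\lambda\approx2.39$, see Remark \ref{remnum}. For $h\ge0$ set
$$\Phi(\beta,h)=\frac1{\log\lambda}\int_0^h(2\beta-x)^+dx\qquad\mbox{and}\qquad\Psi(\beta,h)=\max\left\{\Phi(\beta,h),\frac{2\beta h}a\right\}.$$

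\begin{thm}[Relaxation on size-conditioned trees]\label{thm1}
Assume {\rm(\ref{hyp})} and $\liminf_{n\to\infty}\beta_n/\log n>0$. Then
$$\frac{\log\trel(T_n,\beta_n)}{\Psi(\beta_n,\frac12\log n)}\longrightarrow1\qquad\mbox{in probability, as }n\to\infty.$$
\end{thm}

For $a=\infty$, and in particular for uniform labelled trees, this reads
\begin{equation}\label{cross}
\log\trel(T_n,\beta)\sim\frac1{\log\lambda}\times\begin{cases}\beta\log n-\frac18(\log n)^2&\mbox{if }\log n\le4\beta,\\ 2\beta^2&\mbox{if }4\beta\le\log n=O(\beta).\end{cases}
\end{equation}
On the infinite tree $T_*$ we measure relaxation by the autocorrelation of the root spin. Given $T_*$, let $\Gamma_\beta(t)$ be the expectation of $\sigma_\rho(0)\sigma_\rho(t)$ under the stationary Glauber dynamics, whose construction is recalled in Section \ref{seckesten}.

\begin{thm}[Singular dynamic scaling on Kesten trees]\label{thm2}
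Assume {\rm(\ref{hyp})} and let
$$c_\xi=\max\left\{\frac2{\log\lambda},\frac4a\right\}.$$
Then for almost every $T_*$ and every $\eps>0$, as $\beta\to\infty$,
$$\Gamma_\beta\big(e^{(c_\xi-\eps)\beta^2}\big)\longrightarrow1\qquad\mbox{and}\qquad\Gamma_\beta\big(e^{(c_\xi+\eps)\beta^2}\big)\longrightarrow0 .$$
\end{thm}

Let $a=\infty$. When $\beta/\log n\to\infty$, (\ref{cross}) is an Arrhenius law with activation energy $2\log L/\log\lambda$, where $L=\sqrt n$ is the linear size. This is the logarithmic barrier. Inserting $L=e^{2\beta}$ into this law would give $4\beta^2/\log\lambda$, which is twice the value in Theorem \ref{thm2}. The integral defining $\Phi$ explains the difference. Each factor $\lambda$ in length requires one more domain wall, and the wall at length scale $e^x$ costs $2\beta$ but has entropy $x$. A factor of two of similar origin was found for the East model by Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT}. The second term in $\Psi$ is the cost of overturning the vertex of largest degree.

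The proofs have three steps. First, we erase all fringe subtrees that lack a given hereditary property. If the property has small probability $p$, what remains is close to $U$ with edge lengths of order $1/p$ (Lemma \ref{lmred}). Erasure by height is due to Kesten \cite{Kes} and Neveu \cite{Nev}, and He and Winkel \cite{HW} used it to transfer processes on large trees to reduced trees. General hereditary reduction is due to Duquesne and Winkel \cite{DW}. Second, for upper bounds, we reduce by the property of containing a subtree that is expensive to overturn. We overturn the reduced tree using walls whose positions are randomised along its long edges (Lemma \ref{lmmobile}), and iterate over scales (Theorem \ref{thmupper}). Third, for lower bounds, we reduce by the property of carrying a recursive majority function with controlled distances, and iterate again (Theorem \ref{thmlower}). Both iterations lose a little at each scale. The losses become negligible when the ratio of successive scales is large, and this is why the two constants agree. The arguments use the tree structure, and we make no claim about percolation clusters in $\mathbb Z^d$.

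As an application, Theorem \ref{thmER} gives the asymptotics of $\log\trel$ on Erd\H{o}s-R\'enyi graphs in the critical window.

Section \ref{secprel} contains deterministic bounds for Glauber dynamics on trees. Section \ref{secred} introduces reduced trees and establishes (\ref{lambda}). The two iterations are carried out in Section \ref{secmulti}, and Theorems \ref{thm1} and \ref{thm2} are deduced in Section \ref{secproofs}. Section \ref{secapp} contains the applications.

\section{Preliminaries on Glauber dynamics on finite trees}\label{secprel}

\subsection{Walls and the cost of flipping a set of spins}

Let $G$ be a finite tree, $\beta\ge1$ and $\theta=e^{-2\beta}$. We write $\pi(F)$ for expectations under $\pi$, and reserve $\bP$ and $\bE$ for random graphs. For an edge $e=uv$ set $\eta_e=\sigma_u\sigma_v$, and call $e$ a \emph{wall} if $\eta_e=-1$. Under $\pi$, edges are walls independently with probability $\theta/(1+\theta)\le\theta$, and the spin of any one prescribed vertex is uniform and independent of the walls.

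For a set $S$ of vertices, let $\partial S$ be the set of edges with exactly one end in $S$. Let $\sigma^S$ be $\sigma$ with all spins in $S$ reversed, and $\nabla_Sf(\sigma)=f(\sigma^S)-f(\sigma)$. For every function $F$,
\begin{equation}\label{change}
\pi\big(F(\sigma^S)\big)=\pi(w_SF),\qquad\mbox{where }\ w_S(\sigma)=\frac{\pi(\sigma^S)}{\pi(\sigma)}=\prod_{e\in\partial S}\theta^{\eta_e}\le\theta^{-|\partial S|}.
\end{equation}
The Dirichlet form of the dynamics is
\begin{equation}\label{dir}
\cE(f)=\frac12\sum_v\pi\Big(\frac{w_v}{1+w_v}(\nabla_vf)^2\Big)\ge\frac14\sum_v\pi\big((1\wedge w_v)(\nabla_vf)^2\big),
\end{equation}
and $\trel=\sup{\rm Var}_\pi(f)/\cE(f)$, the supremum being over non-constant $f$. We define the \emph{cost} of $S$ as
$$K(S)=\sup_f\frac{\pi((\nabla_Sf)^2)}{4\cE(f)}.$$

\begin{lm}\label{lmsweep}
Let $S$ be the disjoint union of $S_1,\ldots,S_N$, and $W_i=S_1\cup\cdots\cup S_i$. Then $K(S)\le N^2\max_iK_i$, where $K_i=\theta^{-|\partial W_{i-1}|}K(S_i)$. If $S_i$ is a single vertex, we may instead take $K_i=\theta^{-\max\{|\partial W_{i-1}|,|\partial W_i|\}}$.
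\end{lm}
\begin{proof}
By telescoping and the Cauchy-Schwarz inequality,
\begin{equation}\label{tele}
(\nabla_Sf)^2(\sigma)\le N\sum_{i=1}^N(\nabla_{S_i}f)^2(\sigma^{W_{i-1}}).
\end{equation}
By (\ref{change}), the $i$th summand has expectation $\pi(w_{W_{i-1}}(\nabla_{S_i}f)^2)$, and the first bound follows. If $S_i=\{v\}$, then also $w_{W_{i-1}}(\sigma)=w_v(\sigma)w_{W_i}(\sigma^v)$. Hence $w_{W_{i-1}}\le(1\wedge w_v)\theta^{-\max\{|\partial W_{i-1}|,|\partial W_i|\}}$, and we apply (\ref{dir}).
\end{proof}

Let $\ft$ be a finite rooted tree with $|\ft|$ vertices. The \emph{fringe subtree} $\ft(v)$ consists of $v$ and its descendants. A \emph{host} of $\ft$ is a finite tree $G\supseteq\ft$ in which $\partial\ft$ is empty or consists of one edge at the root of $\ft$. Let $\kappa_\beta(\ft)$ be the supremum of $K(\ft)$ over all hosts. Flipping one vertex at a time gives
\begin{equation}\label{trivial}
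\kappa_\beta(\ft)\le|\ft|^2\theta^{-|\ft|}\le e^{4\beta|\ft|}.
\end{equation}
Now take $G=\ft$ and use the root spin and the $\eta_e$ as independent coordinates. Changing one coordinate flips one fringe subtree. The Efron-Stein inequality gives ${\rm Var}_\pi(f)\le\sum_v\pi((\nabla_{\ft(v)}f)^2)$, and so
\begin{equation}\label{ES}
\trel(\ft,\beta)\le4|\ft|\max_{v\in\ft}\kappa_\beta(\ft(v)).
\end{equation}

A \emph{skeleton} of $\ft$ is a subtree $R$ that contains the root. The \emph{side trees} of $v\in R$ are the trees $\ft(w)$ for the children $w\notin R$ of $v$. The \emph{bush} $b(v)$ consists of $v$ and its side trees, and $b(Q)=\bigcup_{v\in Q}b(v)$. For non-empty connected $Q\subseteq R$, consider the tree formed by the vertices of $Q$ and their children in $R$. We denote its number of childless vertices by $\ell(Q)$.

\begin{lm}\label{lmbush}
Let $Q\subseteq R$ be non-empty and connected, and $y,y'\ge0$. Suppose that each $v\in Q$ has at most $\Delta$ children, that all its side trees satisfy $\log\kappa_\beta\le y$, and that all but at most $r$ of them satisfy $\log\kappa_\beta\le y'$. Then, in every host of $\ft$,
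$$\log K(b(Q))\le\max\{y,y'+\beta\Delta\}+2\beta(2\ell(Q)+r+3)+2\log\big(|Q|(\Delta+1)\big).$$
\end{lm}
\begin{proof}
Write $\ell=\ell(Q)$. Let $F_1,\ldots,F_d$ be the side trees of $v\in Q$ in decreasing order of $\kappa_\beta$. There are at most $\ell+1$ other edges at $v$. Apply Lemma \ref{lmsweep} to $b(v)$ in the order
$$F_1,F_3,F_5,\ldots,\{v\},\ldots,F_6,F_4,F_2 .$$
The flipped set has at most $i/2+\ell+1$ boundary edges just before $F_i$ is added. It has at most $d/2+\ell+2$ boundary edges just before and just after $v$ is added. Since $\theta^{-d/2}\le e^{\beta\Delta}$, distinguishing $i\le r$ from $i>r$ yields
$$K(b(v))\le(\Delta+1)^2\theta^{-(\ell+r+2)}e^{\max\{y,y'+\beta\Delta\}}.$$
Next apply Lemma \ref{lmsweep} to the bushes $b(v)$, $v\in Q$, with parents listed before their children. For an initial segment $Q'$ of this list, the children in $R\setminus Q'$ of vertices of $Q'$ are not ancestors of one another, so there are at most $\ell$ of them. Hence $|\partial b(Q')|\le\ell+1$, and the bound follows.
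\end{proof}

\subsection{Tripods and test functions}

\begin{defn}[Tripod]\label{deftripod}
A \emph{$0$-tripod} in a tree $G$ is a single vertex, which is also its \emph{centre}. An \emph{$i$-tripod} with centre $c$ is a union $Z=Z_1\cup Z_2\cup Z_3$ of three $(i-1)$-tripods that lie in different components of $G\setminus\{c\}$. Given a positive non-decreasing sequence $(L_j)_{j\ge0}$, the tripod is \emph{bounded by $(L_j)$} if, for each $j\le i$, all $j$-tripods in its construction have diameter at most $L_j$ in $G$.
\end{defn}

The subtree spanned by a tripod contains all centres used in its construction, and it has the same diameter as the tripod. We call $f\colon\{-1,1\}^V\to\{-1,1\}$ a \emph{test function} if $f(-\sigma)=-f(\sigma)$. Then ${\rm Var}_\pi(f)=1$, so that $\trel\ge1/\cE(f)$.

\begin{lm}\label{lmtest}
\begin{enumerate}
\item[\rm(i)] Suppose that $G$ contains an $i$-tripod with centre $c$ that is bounded by $(L_j)$, and that $12\theta L_i\le1$. Then there is a test function with
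$$\pi(f\ne\sigma_c)\le\theta L_i\qquad\mbox{and}\qquad\cE(f)\le2\prod_{j=1}^i(12\theta L_j).$$
\item[\rm(ii)] Suppose that $c$ has at least $d$ neighbours, where $d$ is odd. Then there is a test function with $\pi(f\ne\sigma_c)\le2\theta$ and $\cE(f)\le d2^de^{-\beta(d-1)}$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $I(f)=\sum_v\pi(\nabla_vf\ne0)$. By (\ref{dir}), test functions satisfy $\cE(f)\le2I(f)$.

(i) We construct $f$ by induction, as a function of the spins in the tripod. For $i=0$ take $f=\sigma_c$, for which $I(f)=1$. For $i\ge1$ let $f$ be the majority of the functions $f_1,f_2,f_3$ of $Z_1,Z_2,Z_3$. Since $f_m$ is odd, the variable $\sigma_cf_m$ and the events $\{\nabla_vf_m\ne0\}$ depend only on the walls in the branch at $c$ that contains $Z_m$. They are therefore independent for different $m$. The centre of $Z_m$ is within distance $L_i$ of $c$, so
$$\pi(f_m\ne\sigma_c)\le\theta L_{i-1}+\theta L_i\le2\theta L_i .$$
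Hence $\pi(f\ne\sigma_c)\le3(2\theta L_i)^2\le\theta L_i$. For $v\in Z_1$, we have $\nabla_vf\ne0$ if and only if $\nabla_vf_1\ne0$ and $f_2\ne f_3$. These two events are independent, and the second has probability at most $4\theta L_i$. The same holds for $Z_2$ and $Z_3$. Thus $I(f)\le12\theta L_i\max_mI(f_m)$.

(ii) Let $f$ be the majority of the spins of $d$ neighbours. The first bound is Markov's inequality for the number of walls among the $d$ edges. If $\nabla_vf\neq0$, then exactly $(d-1)/2$ of the other $d-1$ edges are walls. Hence $I(f)\le d2^{d-1}\theta^{(d-1)/2}$.
\end{proof}

\subsection{Discussion of the bounds by Berger, Kenyon, Mossel and Peres}\label{secdisc}

The \emph{cut-width} of a graph is the least $k$ such that its vertices can be ordered with $|\partial W|\le k$ for every initial segment $W$. By \cite[Proposition 1.1]{BKMP}, a graph with $n$ vertices, cut-width $k$ and maximal degree $\Delta$ has $\trel\le ne^{(4k+2\Delta)\beta}$. The proof uses canonical paths along an optimal order, and Lemma \ref{lmsweep} is a variant of that argument. Recursive majority as a test function also comes from \cite{BKMP}, where it gives the low-temperature lower bound on regular trees.

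A bound in terms of cut-width charges the same amount for every wall, however long the path on which it lies. It therefore cannot produce the term $(\log n)^2$ in (\ref{cross}). In Lemma \ref{lmtest}, the lengths enter through the factors $L_j$. Lemma \ref{lmmobile} provides the matching gain in the upper bound.

\section{Introduction to reduced trees and the constant $\lambda$}\label{secred}

\subsection{Galton-Watson trees and hereditary reduction}

Let $X$ have law $\xi$, with generating function $g$ and variance $\nu=g''(1)$. By (\ref{hyp}), we have $\xi(0)>0$ and $\nu>0$, and all moments of $X$ are finite. We will use the classical estimates (see \cite{Jan,KNS})
\begin{equation}\label{classical}
\bP(|T|=n)\ge n^{-3/2}/C,\qquad\bP(|T|>x)\le Cx^{-1/2},\qquad\bP({\rm height}(T)>x)\le C/x,
\end{equation}
where $C$ depends on $\xi$, and the first holds whenever its left-hand side is positive.

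Following \cite{DW}, a set $A$ of finite rooted trees is \emph{hereditary} if $\ft(v)\in A$ for some $v$ implies $\ft\in A$. For $\ft\in A$, the \emph{reduced tree} $R_A(\ft)=\{v\colon\ft(v)\in A\}$ is a skeleton of $\ft$. We call $\ft$ \emph{minimal in $A$} if its reduced tree is just the root. The childless vertices $v$ of $R_A(\ft)$ are those for which $\ft(v)$ is minimal.

For a rooted tree $R$, let $R^\bullet$ be $R$ with an extra vertex attached below the root. The \emph{nodes} of $R$ are its vertices whose number of children differs from one. The \emph{shape} of $R$ is obtained from $R^\bullet$ by suppressing all vertices of degree two, so its vertices are the nodes and the extra vertex. Each edge of the shape corresponds to a path of $R^\bullet$, whose number of edges is its \emph{length}. The paths that join two nodes are called \emph{links}. We say that $R$ is \emph{binary} if no vertex has more than two children.

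The next lemma is a discrete form of the invariance under hereditary reduction in \cite{DW}. The role of the binary tree as an attractor under pruning goes back to Burd, Waymire and Winn \cite{BWW}.

\begin{lm}\label{lmred}
Let $A$ be hereditary and $p=\bP(T\in A)$.
\begin{enumerate}
\item[\rm(i)] We have $\xi(0)p^2\le\bP(T\mbox{ is minimal in }A)\le\nu p^2/2$.
\item[\rm(ii)] For $p>0$, the conditional law of $R_A(T)$ given $T\in A$ depends on $A$ only through $p$. Given the shape, the lengths are independent and geometric on $\{1,2,\ldots\}$ with parameter $1-g'(1-p)$. As $p\downarrow0$, this parameter is asymptotic to $\nu p$, and the shape converges to $U$ in total variation.
\end{enumerate}
\end{lm}
\begin{proof}
The probability that exactly $i$ children of the root have their fringe subtrees in $A$ is $p^ig^{(i)}(1-p)/i!$. For $i=0$, this event is the disjoint union of $\{T\notin A\}$ and $\{T\mbox{ is minimal}\}$. So $T$ is minimal with probability
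$$g(1-p)-1+p=p^2\int_0^1(1-u)g''(1-pu)du .$$
The integral is non-increasing in $p$, with value $\nu/2$ at $0$ and $\xi(0)$ at $1$. This proves (i).

For $i\ge1$, the event implies $T\in A$, and given the event the $i$ subtrees are independent copies of $T$ conditioned on $A$. Hence the reduced tree is a Galton-Watson tree with offspring distribution
$$\xi_p(0)=\frac{g(1-p)-1+p}p,\qquad\xi_p(i)=\frac{p^{i-1}g^{(i)}(1-p)}{i!},\quad i\ge1 .$$
Its shape has offspring distribution $\xi_p$ conditioned to differ from $1$, and the lengths are as stated. Finally, $1-\xi_p(1)\sim\nu p$ and $\xi_p(0)\sim\xi_p(2)\sim\nu p/2$. So the probability of each finite shape converges to its probability under the law of $U$, and $U$ is almost surely finite.
\end{proof}

Let $B$ be any set of trees. Having a fringe subtree in $B$ is hereditary, and the minimal trees with this property lie in $B$. Part (i) gives
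\begin{equation}\label{sqrt}
\bP(T(v)\in B\mbox{ for some }v\in T)\le\big(\bP(T\in B)/\xi(0)\big)^{1/2}.
\end{equation}

\subsection{The rank of a tree with degrees at most three}

By induction, the rank does not increase when we pass to a subtree, and it does not change when edges are subdivided. In particular, $R^\bullet$ and the shape of $R$ have the same rank. In this subsection, a leaf is a vertex of degree one. Part (i) of the next lemma is due to Chung, Makedon, Sudborough and Turner \cite{CMST}. We include its proof for completeness.

\begin{lm}\label{lmrank}
Let $\fu$ be a finite tree with degrees at most three.
\begin{enumerate}
\item[\rm(i)] The cut-width of $\fu$ is at most $s(\fu)$.
\item[\rm(ii)] Let $\fr$ be a subtree with at least one edge, all of whose leaves are leaves of $\fu$. Suppose that every branch of $\fu$ at a vertex of $\fr$ that has no edge in $\fr$ has rank at most $k$. Then $s(\fu)\le s(\fr)+k$.
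\item[\rm(iii)] If $s(\fu)>k+\lceil\log_2(k+1)\rceil$, then $\fu$ contains a $k$-tripod that consists of leaves and avoids any one prescribed leaf.
\end{enumerate}
\end{lm}
\begin{proof}
For $\fr$ as in the first sentence of (ii), each $v\in\fr$ has at most one edge outside $\fr$. Deleting the edges of $\fr$ therefore leaves components $\fb_v$, $v\in\fr$, each of which is $\{v\}$ or a single branch at $v$.

(i) We use induction on $k=s(\fu)$, the case $k=0$ being trivial. Call an oriented edge $(v,w)$ \emph{heavy} if the branch at $v$ containing $w$ has rank $k$. No vertex has three heavy outgoing edges. By monotonicity, if $(v,w)$ is heavy and $u\ne w$ is a neighbour of $v$, then $(u,v)$ is heavy.

From any vertex, follow heavy edges without backtracking for as long as possible, and call the endpoint $u_0$. From $u_0$, do the same again to obtain a path $u_0,\ldots,u_q$. By maximality, no heavy edge leaves this path at $u_0$ or $u_q$. If $q\ge1$, the first walk must have arrived from $u_1$. Then $(u_1,u_0)$ is heavy, and hence so is every $(u_{j+1},u_j)$. Each inner vertex thus has two heavy outgoing edges along the path, and no other.

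Extend the path to a path $\fr$ between two leaves. Every $\fb_v$ has rank at most $k-1$, since it is trivial or lies in a branch that begins with a non-heavy edge. Order each $\fb_v$ by the induction hypothesis, and concatenate these orders along $\fr$. The boundary of an initial segment contains at most one edge of $\fr$ and at most $k-1$ other edges, all in one $\fb_v$.

(ii) We show by induction on $i\ge1$ that each subtree $\fb$ with $s(\fb)\ge k+i$ satisfies $s(\fb\cap\fr)\ge i$. If $\fb$ has no edge in $\fr$, then it lies in some $\fb_v$ and has rank at most $k$. This settles $i=1$. If $s(\fb)\ge k+i+1$, some vertex $v$ has three branches in $\fb$ of rank at least $k+i$. Each of them meets $\fr$ in a tree of rank at least $i$. Since $\fr$ is connected, $v\in\fr$, and these intersections are three branches of $\fb\cap\fr$ at $v$.

(iii) A tree of rank at least $j\ge1$ has at least $2^{j-1}+1$ leaves. This follows by induction from $3\cdot2^{j-1}\ge2^j+1$. Fix $j=\lceil\log_2(k+1)\rceil+1$, so that this number is at least $k+2$. We claim, for $0\le i\le k$, that if a subtree $\fb$ has rank at least $i+j$ and $|F|\le k+1-i$, then $\fb$ contains an $i$-tripod of its own leaves that avoids $F$. For $i=0$ this follows by counting leaves. For $i\ge1$, take a vertex $v$ with three branches in $\fb$ of rank at least $i-1+j$, and apply the claim to each of them with $F\cup\{v\}$. Their leaves other than $v$ are leaves of $\fb$. The case $i=k$ is (iii).
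\end{proof}

\subsection{The constant $\lambda$}

Set $\alpha_k=\bP(s(U)>k)$ for $k\ge0$.

\begin{prop}\label{proplambda}
We have $\alpha_{k+j}\le\alpha_k\alpha_j$ and $\alpha_{k+1}\ge\frac38\alpha_k$ for all $j,k\ge0$, and $\alpha_2=7/32$. Consequently, {\rm(\ref{lambda})} holds, with $\lambda=\sup_{k\ge1}\alpha_k^{-1/k}$.
\end{prop}
\begin{proof}
Take $\xi(0)=\xi(2)=1/2$, so that $U=T^\bullet$. The property $A=\{\ft\colon s(\ft^\bullet)>k\}$ is hereditary and has probability $p=\alpha_k$. Here $\xi_p(0)=\xi_p(2)=p/2$, so given $T\in A$ the shape of $R=R_A(T)$ has exactly the law of $U$.

Extend $R^\bullet$ from each childless vertex of $R$ along a line of descent to a leaf of $U$. This does not change its rank, and Lemma \ref{lmrank}(ii) gives $s(U)\le s(R^\bullet)+k$. Hence $\alpha_{k+j}\le\alpha_k\alpha_j$.

With conditional probability $1-\frac12-\frac18=\frac38$, the tree $R$ has at least three childless vertices. The median of three of them has three branches of rank greater than $k$. Hence $\alpha_{k+1}\ge\frac38\alpha_k$.

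Finally, $s(U)\le2$ if and only if the vertices of degree three form a path or there are none. The probability $x$ that they form a non-empty line of descent satisfies $x=\frac18+\frac12x$, so $x=\frac14$. Therefore $1-\alpha_2=\frac12+x+\frac12x^2=\frac{25}{32}$. Fekete's lemma completes the proof.
\end{proof}

As $\alpha_k>0$, Lemma \ref{lmred}(ii) has the following immediate consequence.

\begin{cor}\label{corred}
For each $k\ge1$ there are $p_0,\delta\in(0,1)$ and $N,L<\infty$ with the following properties. Let $A$ be hereditary with $0<p=\bP(T\in A)\le p_0$, and $R=R_A(T)$. Conditionally given $T\in A$,
\begin{enumerate}
\item[\rm(i)] with probability at least $1-2\alpha_k$, the tree $R$ is binary, has at most $N$ nodes, has all links of length at least $\delta/p$, and satisfies $s(R^\bullet)\le k$;
\item[\rm(ii)] with probability at least $\alpha_k/2$, the tree $R$ is binary, $|R|\le L/p$ and $s(R^\bullet)>k$.
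\end{enumerate}
\end{cor}

\begin{rem}\label{remnum}
The $\alpha_k$ can be computed exactly, although we do not use this below. Let $F_k(z)$ be the generating function of the number of childless vertices of $U$ on the event $\{s(U)\le k\}$. Let $G_k(z)$ be the same on the event that the reduced tree in the proof of Proposition \ref{proplambda} has exactly one childless vertex. On that event the rank is $k+1$. With two childless vertices, the rank is $k+1$ if and only if the branch below their last common ancestor has rank at most $k$. That branch is then an arbitrary such tree with a marked childless vertex. Decomposing at the root for $G_k$, we find
$$F_0=0,\qquad G_k=\tfrac12(z+F_k^2)-F_k+F_kG_k,\qquad F_{k+1}=F_k+G_k+G_k^2F_k',$$
and $\alpha_k=1-F_k(1)$. The ratios $\alpha_{k-1}/\alpha_k$ for $k=1,\ldots,5$ are approximately $2$, $2.286$, $2.373$, $2.389$ and $2.392$. The value $\lambda\approx2.39$ is an extrapolation from these numbers, not a proved estimate.
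\end{rem}

\section{Multiscale bounds for Galton-Watson trees}\label{secmulti}

We now prove two estimates for the unconditioned tree $T$. They supply the upper and the lower bounds in both main theorems.

\begin{thm}\label{thmupper}
For every $\eps>0$ there is $C_\eps\in(0,\infty)$ such that the following holds. Set
$$Y(\beta,h)=\Psi(\beta,h)+\eps h(\beta+h)+C_\eps\beta,$$
$$A(h)=\{\ft\colon\log\kappa_\beta(\ft(v))>Y(\beta,h)\mbox{ for some }v\in\ft\mbox{ and some }\beta\ge1\}.$$
Then $\bP(T\in A(h))\le e^{-h}$ for all $h\ge0$.
\end{thm}

\begin{thm}\label{thmlower}
\begin{enumerate}
\item[\rm(i)] For every $\mu>\lambda$ there is $C_\mu<\infty$ such that, for all $i\ge0$, the tree $T$ contains an $i$-tripod bounded by $(C_\mu\mu^j)_{j\ge0}$ with probability at least $\mu^{-i}/C_\mu$.
\item[\rm(ii)] If $a<\infty$, then $T$ has a vertex with at least $d$ children with probability at least $e^{-(a/2+o(1))d}$, as $d\to\infty$.
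\end{enumerate}
\end{thm}

Below, $C_a$ denotes constants that depend only on $a$. The function $\Phi(\beta,\cdot)$ is concave, and for $0\le h\le h'$,
\begin{equation}\label{Psi}
\Phi(\beta,h)\ge\frac{\beta\min\{h,2\beta\}}{\log\lambda}\qquad\mbox{and}\qquad0\le\Psi(\beta,h')-\Psi(\beta,h)\le C_a\beta(h'-h).
\end{equation}

\subsection{Flipping a tree with mobile walls}

The next lemma lowers the cost of a wall on a link of length $m$ from $1/\theta$ to $2/(m\theta)$.

\begin{lm}\label{lmmobile}
Let $R$ be a binary skeleton of $\ft$ with $N$ nodes and $s(R^\bullet)\le k$. Suppose that every link has length at least $m$, where $m$ is an integer with $1\le m\le1/\theta$. Then, in every host of $\ft$,
$$K(\ft)\le N^2\theta^{-4}\Big(\frac2{m\theta}\Big)^k\max\{K(b(Q))\colon Q\subseteq R\mbox{ connected},\ \ell(Q)\le2\}.$$
\end{lm}
\begin{proof}
By Lemma \ref{lmrank}(i) for the shape, we can order the nodes as $u_1,\ldots,u_N$ so that $|J_i|\le k$ for all $i$. Here $J_i$ is the set of links with exactly one end in $\{u_1,\ldots,u_i\}$.

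On each link $l$ fix an ordered set $P_l$ of $m$ edges. Let $x=(x_l)$ be a choice of one edge $x_l\in P_l$ for each link. Deleting these edges splits $\ft$ into pieces $S_i(x)\ni u_i$, $1\le i\le N$. Each piece is of the form $b(Q)$, where $Q$ is connected and contains just one node, so that $\ell(Q)\le2$. The piece $S_i(x)$ depends on at most three coordinates of $x$. It therefore belongs to a fixed family $\mathcal S_i$ of at most $m^3\le\theta^{-3}$ such sets. The boundary of $W_i(x)=S_1(x)\cup\cdots\cup S_i(x)$ consists of the edges $x_l$, $l\in J_i$, and possibly the edge in $\partial\ft$.

We choose $x$ at random, depending on $\sigma$. Let $q_l(\sigma,\cdot)$ be the uniform distribution on $P_l$ if $\sigma$ has no wall in $P_l$, and the point mass at the first wall in $P_l$ otherwise. Average (\ref{tele}) over $x$ with weights $\prod_lq_l(\sigma,x_l)$, and apply (\ref{change}) for each fixed $i$ and $x$. This gives
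$$\pi\big((\nabla_\ft f)^2\big)\le N\sum_{i=1}^N\pi\Big(\sum_xw_{W_{i-1}(x)}(\sigma)\prod_lq_l\big(\sigma^{W_{i-1}(x)},x_l\big)\,(\nabla_{S_i(x)}f)^2(\sigma)\Big).$$
Now $q_l$ depends only on the walls in $P_l$. Flipping $W_{i-1}(x)$ leaves them unchanged if $l\notin J_{i-1}$, and it changes only $\eta_{x_l}$ if $l\in J_{i-1}$. Hence
$$w_{W_{i-1}(x)}(\sigma)\prod_lq_l\big(\sigma^{W_{i-1}(x)},x_l\big)\le\theta^{-1}\prod_{l\notin J_{i-1}}q_l(\sigma,x_l)\prod_{l\in J_{i-1}}\varphi_l(\sigma,x_l),$$
where $\varphi_l(\sigma,e)$ is $\theta^{\eta_e(\sigma)}$ times the value of $q_l(\cdot,e)$ after reversing $\eta_e$.

If $e$ is not a wall of $\sigma$, then $\varphi_l(\sigma,e)\le\theta$. If $e$ is a wall, then $\varphi_l(\sigma,e)$ equals $1/(m\theta)$ when $e$ is the only wall in $P_l$, and vanishes otherwise. So for every $\sigma$,
$$\sum_{e\in P_l}\varphi_l(\sigma,e)\le m\theta+\frac1{m\theta}\le\frac2{m\theta}.$$
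We bound $(\nabla_{S_i(x)}f)^2$ by $\sum_{S\in\mathcal S_i}(\nabla_Sf)^2$. The sum over $x$ then factorises, and we obtain
$$\pi\big((\nabla_\ft f)^2\big)\le N\theta^{-1}\Big(\frac2{m\theta}\Big)^k\sum_{i=1}^N\sum_{S\in\mathcal S_i}\pi\big((\nabla_Sf)^2\big).$$
This implies the claim.
\end{proof}

\subsection{Reduction by cost and the proof of Theorem \ref{thmupper}}

We may assume $\eps<1/2$, and it suffices to prove the theorem with $C_a\eps$ in place of $\eps$ in the middle term of $Y$.

\subsubsection{Choice of parameters}

Let $r=\lceil4/\eps\rceil$ and $C_0=2r+22$. By (\ref{hyp}), there is $\eps'\in(0,1]$ such that for all large $h$,
\begin{equation}\label{Delta}
\bP(X>\Delta(h))\le e^{-(2+\eps')h},\qquad\mbox{where }\Delta(h):=(2/a+\eps)h .
\end{equation}
By (\ref{lambda}), we can fix $k$ so large that $\gamma:=-\log(3\alpha_k)$ is positive and
\begin{equation}\label{gamma}
k/\gamma\le1/\log\lambda+\eps,\qquad C_0/\gamma\le\eps .
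\end{equation}
Take $p_0,\delta,N$ from Corollary \ref{corred} for this $k$. Set $h_j=j\gamma$, $\Delta_j=\Delta(h_j)$ and
$$c_j=k(2\beta-h_j)^++C_0(\beta+h_j).$$
Let $j_0$ be a large integer. The requirements on $j_0$ below involve only $\xi$ and the constants chosen so far. Then choose $n_0$ with $\bP(|T|>n_0)\le e^{-h_{j_0}}$. Define a non-decreasing sequence $y_j=y_j(\beta)$ by
$$y_j=4\beta n_0\quad(0\le j\le j_0),\qquad y_{j+1}=\max\{y_j,\,y_{\lfloor\eps j\rfloor}+\beta\Delta_j\}+c_j\quad(j\ge j_0).$$
Let $A_j$ be the set of trees $\ft$ with $\log\kappa_\beta(\ft(v))>y_j(\beta)$ for some $v\in\ft$ and some $\beta\ge1$. Each $A_j$ is hereditary.

\subsubsection{Induction over scales}

We claim that $\bP(T\in A_j)\le e^{-h_j}$ for all $j$. For $j\le j_0$ this follows from (\ref{trivial}). Suppose that it holds up to some $j\ge j_0$, and consider three events.
\begin{itemize}
\item $E_1$ is the event $|T|>e^{3h_j}$.
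\item $E_2$ is the event that some vertex has more than $\Delta_j$ children, or more than $r$ children whose fringe subtrees are in $A_{\lfloor\eps j\rfloor}$.
\item $E_3$ is the event that $T\in A_j$, but $R=R_{A_j}(T)$ fails one of the properties in Corollary \ref{corred}(i).
\end{itemize}
By (\ref{classical}), $\bP(E_1)\le Ce^{-3h_j/2}$. By (\ref{Delta}) and the induction hypothesis, the probability that the root is a vertex as in $E_2$ is at most
$$e^{-(2+\eps')h_j}+\bE[X^r]e^{-rh_{\lfloor\eps j\rfloor}}\le e^{-(2+\eps')h_j}+\bE[X^r]e^{r\gamma-4h_j}.$$
With (\ref{sqrt}), this shows that $\bP(E_1)+\bP(E_2)\le\alpha_ke^{-h_j}$ if $j_0$ is large. We also require $e^{-h_{j_0}}\le p_0$, so that $\bP(E_3)\le2\alpha_ke^{-h_j}$. The union of the three events thus has probability at most $3\alpha_ke^{-h_j}=e^{-h_{j+1}}$. It remains to show that $T\notin A_{j+1}$ outside this union.

Let $v\in T$ and $\beta\ge1$. If $T(v)\notin A_j$, then $\log\kappa_\beta(T(v))\le y_j\le y_{j+1}$. Otherwise, $R(v)$ is a skeleton of $T(v)$, and it inherits the properties in Corollary \ref{corred}(i) from $R$. Its links have length at least $\delta e^{h_j}$. Hence Lemma \ref{lmmobile} applies with $m=\min\{\lceil\delta e^{h_j}\rceil,\lfloor1/\theta\rfloor\}$, for which
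$$\frac2{m\theta}\le\frac4\delta e^{(2\beta-h_j)^+}.$$
No side tree is in $A_j$, and at each vertex at most $r$ side trees are in $A_{\lfloor\eps j\rfloor}$. We bound the cost of the pieces by Lemma \ref{lmbush}, with $\ell(Q)\le2$ and $|Q|\le e^{3h_j}$, and obtain
\begin{align*}
\log\kappa_\beta(T(v))\le{}&\max\{y_j,y_{\lfloor\eps j\rfloor}+\beta\Delta_j\}+k(2\beta-h_j)^++2\beta(r+11)+6h_j\\
&+2\log N+k\log(4/\delta)+2\log(\Delta_j+1).
\end{align*}
If $j_0$ is large, the second line is at most $h_j$. The right-hand side is then at most $y_{j+1}$, and the claim is proved.

\subsubsection{Solution of the recursion}

Let $z_j=\max_{0\le i\le j}\big(\beta\Delta_i+\sum_{i\le l<j}c_l\big)$. Then $z_j\ge\beta\Delta_j$ and $z_{j+1}\ge z_j+c_j$, so by induction
\begin{equation}\label{yz}
y_j\le y_{\lfloor\eps j\rfloor}+z_j,\qquad j\ge0 .
\end{equation}
Comparing the sum with an integral and using (\ref{gamma}), we have
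$$\sum_{i\le l<j}c_l\le2\beta k+\Phi(\beta,h_j)-\Phi(\beta,h_i)+2\eps\beta h_j+\eps h_j(\beta+h_j).$$
The function $u\mapsto2\beta u/a+\Phi(\beta,h_j)-\Phi(\beta,u)$ is convex. Its maximum over $[0,h_j]$ is attained at an endpoint and equals $\Psi(\beta,h_j)$. Therefore
\begin{equation}\label{zsharp}
z_j\le\Psi(\beta,h_j)+4\eps h_j(\beta+h_j)+2\beta k .
\end{equation}
Bounding $(2\beta-h_l)^+$ by $2\beta$ gives the cruder estimate $z_j\le C_ah_j(\beta+h_j)$. Iterating (\ref{yz}) with this estimate and summing a geometric series, we get $y_{\lfloor\eps j\rfloor}\le y_0+2C_a\eps h_j(\beta+h_j)$. We substitute this and (\ref{zsharp}) into (\ref{yz}) to find
$$y_j\le\Psi(\beta,h_j)+(2C_a+4)\eps h_j(\beta+h_j)+(4n_0+2k)\beta .$$
Given $h\ge0$, take $j=\lceil h/\gamma\rceil$. By (\ref{Psi}) and $\beta\ge1$, we have $y_j\le\Psi(\beta,h)+C_a\eps h(\beta+h)+C_\eps\beta$, with a new $C_a$ and a suitable $C_\eps$. Hence $A(h)\subseteq A_j$, and $\bP(T\in A_j)\le e^{-h}$.\qed

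\subsection{Reduction by tripods and the proof of Theorem \ref{thmlower}}

(i) Write $k'=k+\lceil\log_2(k+1)\rceil$. By (\ref{lambda}), we can fix $k\ge1$ so that $\gamma:=-\log(\alpha_{k'}/2)$ satisfies $\log3\le\gamma\le k\log\mu$. Take $p_0$ and $L$ from Corollary \ref{corred} for $k'$. Choose $n_0$ with $0<p_*:=\bP(|T|\ge n_0)\le p_0$, and set
$$D=\max\{n_0,L/p_*\},\qquad L_i=De^{\gamma\lceil i/k\rceil},\quad i\ge0 .$$
Let $B_j$ be the set of trees that have at least $n_0$ vertices and contain a $jk$-tripod bounded by $(L_i)$. It is hereditary, and $\bP(T\in B_j)\le p_0$. We show by induction that
\begin{equation}\label{Bj}
\bP(T\in B_j)\ge p_*e^{-j\gamma}.
\end{equation}
This is clear for $j=0$. Assume it for $j$. By Corollary \ref{corred}(ii), the following event has probability at least $p_*e^{-(j+1)\gamma}$: we have $T\in B_j$, the tree $R=R_{B_j}(T)$ is binary, $|R|\le De^{j\gamma}$ and $s(R^\bullet)>k'$. We check that $T\in B_{j+1}$ on this event.

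By Lemma \ref{lmrank}(iii), $R^\bullet$ contains a $k$-tripod $Z$ of childless vertices of $R$. For $u\in Z$, the tree $T(u)$ is minimal in $B_j$. Let $Z_u\subseteq T(u)$ be a $jk$-tripod bounded by $(L_i)$. We claim that $Z_u$ lies within distance $De^{j\gamma}$ of $u$. If the subtree spanned by $Z_u$ contains $u$, this follows from the bound on its diameter. Otherwise, $Z_u\subseteq T(w)$ for a child $w$ of $u$. Since $T(w)\notin B_j$, we then have $|T(w)|<n_0\le D$, and the claim holds as well.

The trees $T(u)$, $u\in Z$, are disjoint, and they contain no centre of a sub-tripod of $Z$ of positive order. Hence $\bigcup_{u\in Z}Z_u$ is a $(j+1)k$-tripod. Its diameter is at most
$$|R|+2De^{j\gamma}\le3De^{j\gamma}\le De^{(j+1)\gamma},$$
which equals $L_i$ for $jk<i\le(j+1)k$. Thus $T\in B_{j+1}$, and (\ref{Bj}) is proved.

Finally, $L_i\le De^\gamma\mu^i$. Every tree in $B_{\lceil i/k\rceil}$ contains an $i$-tripod bounded by this sequence, and this set has probability at least $p_*e^{-\gamma}\mu^{-i}$.

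\smallskip
(ii) The property is hereditary. Let $p$ be its probability. We may assume $p\le1/(4d)$, as otherwise there is nothing to prove. The probability that $T$ is minimal is
$$\sum_{i\ge d}\xi(i)(1-p)^i\ge\tfrac12\xi([d,2d)).$$
By Lemma \ref{lmred}(i) and (\ref{hyp}), $\nu p^2\ge\xi([d,2d))=e^{-(a+o(1))d}$.\qed

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{secproofs}

\subsection{Auxiliary results for the proofs of Theorems \ref{thm1} and \ref{thm2}}

We first transfer estimates from $T$ to $T_n$ by standard arguments.

\begin{lm}\label{lmcond}
There is $C<\infty$, depending only on $\xi$, such that the following hold.
\begin{enumerate}
\item[\rm(i)] If $B_n$ are sets of trees with $\sqrt n\,\bP(T\in B_n)\to\infty$, then $T_n$ has a fringe subtree in $B_n$ with probability tending to one.
\item[\rm(ii)] The probability that $T_n$ has a vertex with more than $\Delta$ children is at most $Cn\bP(X>\Delta)$.
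\item[\rm(iii)] The probability that $T_n$ has $N$ disjoint fringe subtrees in a set $B$ is at most $Cn^{3/2}(n\bP(T\in B))^N$.
\end{enumerate}
\end{lm}
\begin{proof}
Code a tree by its offspring numbers $x_1,\ldots,x_n$ in depth-first order. Codes are the words for which the partial sums of $x_i-1$ are non-negative before time $n$ and equal $-1$ at time $n$. The fringe subtrees correspond to the blocks of consecutive letters that are themselves codes. A sequence $X_1,X_2,\ldots$ of independent copies of $X$ is the concatenation of the codes of independent copies of $T$.

Let $\Sigma_n=X_1+\cdots+X_n$. By the cycle lemma, a uniform cyclic shift of the code of $T_n$ has the law of $(X_1,\ldots,X_n)$ given $\Sigma_n=n-1$, see \cite{Jan}. By the local limit theorem, $\sup_x\bP(\Sigma_n=x)$ and $\bP(\Sigma_n=n-1)$ are both of order $n^{-1/2}$. So the conditional law of $(X_1,\ldots,X_{\lfloor n/2\rfloor})$ has a uniformly bounded density with respect to the unconditional law. With exchangeability, this gives (ii).

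For (i), choose $m=o(\sqrt n)$ with $m\bP(T\in B_n)\to\infty$. By (\ref{classical}), $\bE[|T|\wedge n]=O(\sqrt n)$. Hence, with probability tending to one, the first $m$ trees coded by $(X_i)$ have total size at most $n/2$ and one of them is in $B_n$. By the density bound, the first half of the shifted code of $T_n$ also contains the code of a tree in $B_n$, with probability tending to one. Undoing the shift cannot split this block. Indeed, a non-empty suffix of a code has $\sum(x_i-1)<0$, so it is not a proper prefix of the code of $T_n$.

For (iii), fix $i_1<\cdots<i_N\le n$. By independence, the probability that disjoint blocks of $(X_i)$ starting at these positions code trees in $B$ is at most $\bP(T\in B)^N$. Sum over the positions, divide by $\bP(|T|=n)$ and use (\ref{classical}).
\end{proof}

We also record two computations. Let $\eps\in(0,1/2)$, with $Y$ as in Theorem \ref{thmupper} and $\Delta$ as in (\ref{Delta}). By (\ref{Psi}),
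\begin{equation}\label{top}
\max\{Y(\beta,(1+\eps)h),\,Y(\beta,\eps h)+\beta\Delta(h)\}\le\Psi(\beta,h)+C_a\eps h(\beta+h)+C_\eps\beta .
\end{equation}
Next let $\mu>\lambda$, $0\le H\le2\beta(1-\eps)$ and $i=\lfloor H/\log\mu\rfloor$. Then $\theta C_\mu\mu^i\le C_\mu e^{-2\eps\beta}$. For large $\beta$, Lemma \ref{lmtest}(i) therefore applies to any $i$-tripod bounded by $(C_\mu\mu^j)$. It gives a test function with $\pi(f\ne\sigma_c)\le C_\mu e^{-2\eps\beta}$ and
\begin{equation}\label{bottom}
-\log\cE(f)\ge\sum_{j=1}^i\big(2\beta-j\log\mu-\log(12C_\mu)\big)-\log2\ge\frac{\log\lambda}{\log\mu}\Phi(\beta,H)-O(\beta),
\end{equation}
where the implied constant depends only on $\mu$ and $\xi$.

\subsection{Size-conditioned trees and the proof of Theorem \ref{thm1}}

We prove the following uniform version of Theorem \ref{thm1}, which is also needed in Section \ref{secER}.

\begin{prop}\label{propunif}
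Let $c,\eps_0>0$ and $h=\frac12\log n$. As $n\to\infty$, uniformly in $\beta\ge c\log n$,
\begin{enumerate}
\item[\rm(i)] $\bP\big(\log\trel(T_n,\beta)<(1-\eps_0)\Psi(\beta,h)\big)\to0$;
\item[\rm(ii)] $\max_{m\le n}\bP\big(\log\trel(T_m,\beta)>(1+\eps_0)\Psi(\beta,h)\big)\to0$. If $a=\infty$, this maximum is $O(n^{-\zeta})$ for every $\zeta>0$.
\end{enumerate}
\end{prop}
\begin{proof}
In this range, $h=O(\beta)$, and (\ref{Psi}) shows that $h(\beta+h)=O(\Psi(\beta,h))$, with constants that depend only on $c$. In particular, terms of order $\beta$ are $o(\Psi(\beta,h))$. Let $\eps\in(0,1/2)$.

(i) Let $\mu>\lambda$. By Theorem \ref{thmlower}(i) and Lemma \ref{lmcond}(i), with probability tending to one, $T_n$ contains an $\lfloor(1-\eps)h/\log\mu\rfloor$-tripod bounded by $(C_\mu\mu^j)$. It then contains such tripods of all lower orders. Use (\ref{bottom}) with $H=(1-\eps)\min\{h,2\beta\}$. By concavity of $\Phi(\beta,\cdot)$,
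$$\log\trel(T_n,\beta)\ge(1-\eps)\frac{\log\lambda}{\log\mu}\Phi(\beta,h)-O(\beta).$$
If $a<\infty$, let $d$ be the largest odd integer not exceeding $2(1-\eps)h/a$. By Theorem \ref{thmlower}(ii) and Lemma \ref{lmcond}(i), $T_n$ has a vertex with at least $d$ children with probability tending to one. Lemma \ref{lmtest}(ii) then gives $\log\trel(T_n,\beta)\ge(1-\eps)2\beta h/a-O(\beta)$. Taking $\eps$ small and $\mu$ close to $\lambda$ proves (i).

(ii) Let $A=A((1+\eps)h)$ and $A'=A(\eps h)$ be as in Theorem \ref{thmupper}, and fix $\zeta>0$. We exclude three events for $T_m$, where $m\le n$.
\begin{itemize}
\item Some vertex has more than $\Delta(h)$ children. By Lemma \ref{lmcond}(ii), this has probability at most $Cn\bP(X>\Delta(h))$. This bound tends to zero by (\ref{Delta}), and it is $O(n^{-\zeta})$ if $a=\infty$.
\item Some vertex has more than $r$ children with fringe subtrees in $A'$. By Lemma \ref{lmcond}(iii) with $N=1$, this has probability at most $Cn^{5/2}\bE[X^r]n^{-r\eps/2}$.
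\item There are $N$ fringe subtrees that are minimal in $A$. Such subtrees are disjoint. By Lemmas \ref{lmred}(i) and \ref{lmcond}(iii), this has probability at most $Cn^{3/2}(\nu n^{-\eps})^N$.
\end{itemize}
Fix $r$ and $N$ so that the last two bounds are $O(n^{-\zeta})$. Suppose that none of the events occurs, and let $v\in T_m$. If $T_m(v)\notin A$, then $\log\kappa_\beta(T_m(v))\le Y(\beta,(1+\eps)h)$. Otherwise we apply Lemma \ref{lmbush} to $Q=R=R_A(T_m(v))$, for which $\ell(Q)\le N$. In both cases, (\ref{top}) gives
$$\log\kappa_\beta(T_m(v))\le\Psi(\beta,h)+C_a\eps h(\beta+h)+O(\beta).$$
By (\ref{ES}), a bound of the same form holds for $\log\trel(T_m,\beta)$. Taking $\eps$ small proves (ii).
\end{proof}

\subsection{Kesten trees and the proof of Theorem \ref{thm2}}\label{seckesten}

We regard the spine as a skeleton of $T_*$, with finite bushes $b(v_j)$. Let $\widehat X$ be distributed as the number of children of a spine vertex. Then $\bE[\widehat X-1]=\nu$ and $\bP(\widehat X\ge2)=1-\xi(1)>0$, and the tail of $\widehat X$ has the same exponential rate $a$ as that of $X$.

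The Ising measure on $T_*$ has a uniform root spin and independent walls. We start from this measure and update spins at the rings of independent rate one Poisson clocks. During $[0,t]$, infinitely many spine vertices are almost surely not updated. They split $T_*$ into finite parts, so the dynamics is well defined.

Let $T^M=b(\{v_0,\ldots,v_M\})$, and let $\Gamma^M_\beta$ be the root autocorrelation on this finite tree. Under the natural coupling, the two root spins agree on $[0,t]$ unless all of $v_0,\ldots,v_M$ are updated. Hence $\Gamma_\beta^M(t)\to\Gamma_\beta(t)$ as $M\to\infty$. It suffices to bound $\Gamma^M_\beta(t)=\pi(\sigma_\rho P_t\sigma_\rho)$ uniformly in large $M$, where $P_t$ is the semigroup on $T^M$. Note that $\Psi(\beta,2\beta)=c_\xi\beta^2$. Fix $\eps\in(0,1/2)$.

\subsubsection{Persistence of the root spin}

Let $\mu>\lambda$. For a large integer $H$, consider the following two properties of a tree, the second only if $a<\infty$.
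\begin{itemize}
\item It contains an $\lfloor H/\log\mu\rfloor$-tripod bounded by $(C_\mu\mu^j)$.
\item It has a vertex with at least $d_H$ children, where $d_H$ is the largest odd integer not exceeding $2H/a$.
\end{itemize}
By Theorem \ref{thmlower}, $T$ has each property with probability at least $e^{-(1+o(1))H}$. Consider the side trees of the first $\lceil e^{(1+\eps)H}\rceil$ spine vertices. The probability that none of them has a given one of these properties is at most $\exp(-e^{(\eps-o(1))H})$. By (\ref{classical}), the probability that one of them has height greater than $e^{(1+2\eps)H}$ is $O(e^{-\eps H})$. By the Borel-Cantelli lemma, almost surely for all large $H$, such a tripod and such a vertex exist within distance $3e^{(1+2\eps)H}$ of $\rho$.

Take $H=\lfloor2\beta(1-2\eps)\rfloor$, so that $\theta e^{(1+2\eps)H}\le e^{-8\eps^2\beta}$. Let $c$ be the centre of the tripod, or the vertex of large degree. The probability of a wall between $\rho$ and $c$ tends to zero as $\beta\to\infty$. By (\ref{bottom}) and Lemma \ref{lmtest}(ii), one of the two test functions satisfies $\pi(f\ne\sigma_\rho)\to0$ and
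$$-\log\cE(f)\ge(1-2\eps)\frac{\log\lambda}{\log\mu}\,c_\xi\beta^2-O(\beta),$$
uniformly in large $M$. By the spectral theorem, $\pi(fP_tf)\ge1-t\cE(f)$. Therefore
$$\Gamma_\beta^M(t)\ge1-t\cE(f)-4\pi(f\ne\sigma_\rho).$$
Letting $\eps\downarrow0$ and $\mu\downarrow\lambda$ along sequences proves the first assertion of Theorem \ref{thm2}.

\subsubsection{Decorrelation of the root spin}

For a large integer $H$, let $m=\lceil e^H\rceil$ and $r=\lceil2/\eps\rceil$. Consider the event that one of $v_0,\ldots,v_{m-1}$ has more than $\Delta(H)$ children, or a side tree in $A((1+\eps)H)$, or more than $r$ side trees in $A(\eps H)$. By Theorem \ref{thmupper}, its probability is at most
$$m\big(e^{-2H}+\nu e^{-(1+\eps)H}+\bE[\widehat X^r]e^{-2H}\big).$$
This is summable in $H$, so almost surely the event occurs for only finitely many $H$.

Take $H=\lceil2\beta(1+\eps)\rceil$ with $\beta$ large, and $M\ge m$. For $1\le j\le m$ let $S_j=b(\{v_0,\ldots,v_{j-1}\})$. Lemma \ref{lmbush} in $T^M$, with $\ell(Q)=1$, together with (\ref{top}) and (\ref{Psi}) gives
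\begin{equation}\label{Sj}
\max_{1\le j\le m}\log K(S_j)\le(c_\xi+C_a\eps)\beta^2+O(\beta),
\end{equation}
uniformly in $M$.

We now use $\sigma_{v_m}$ and the $\eta_e$ as independent coordinates. Let $\cF$ be generated by all of them except those of the first $m$ spine edges. Changing the coordinate of the $j$th spine edge flips $S_j$, and $\pi(\sigma_\rho\,|\,\cF)=(\tanh\beta)^m\sigma_{v_m}$. The function $f=P_t\sigma_\rho$ satisfies $|f|\le1$ and, by the spectral theorem, $\cE(f)\le1/t$. The Efron-Stein inequality, applied conditionally on $\cF$, yields
$$\pi\big((f-\pi(f\,|\,\cF))^2\big)\le\sum_{j=1}^m\pi\big((\nabla_{S_j}f)^2\big)\le\frac{4m}t\max_{j\le m}K(S_j).$$
Splitting $f$ into $\pi(f\,|\,\cF)$ and the remainder, we obtain
$$0\le\Gamma_\beta^M(t)=\pi(\sigma_\rho f)\le(\tanh\beta)^m+\Big(\frac{4m}t\max_{j\le m}K(S_j)\Big)^{1/2}.$$
The first term is at most $e^{-m\theta}\le\exp(-e^{2\eps\beta})$. By (\ref{Sj}), the second tends to zero if $\log t\ge(c_\xi+(C_a+1)\eps)\beta^2$. Letting $\eps\downarrow0$ along a sequence completes the proof of Theorem \ref{thm2}.\qed

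\section{Applications}\label{secapp}

\subsection{Critical Erd\H{o}s-R\'enyi graphs}\label{secER}

Let $G_n$ be the Erd\H{o}s-R\'enyi graph on $n$ vertices with edge probability $p=1/n+O(n^{-4/3})$. The \emph{surplus} of a component is its number of edges outside a spanning tree. We use three standard facts about the critical window, see \cite{LPW,Ald}. The largest component has size of order $n^{2/3}$ in probability. The same is true of the largest component that is a tree. The largest surplus of a component is bounded in probability.

\begin{thm}\label{thmER}
If $\liminf_{n\to\infty}\beta_n/\log n>0$, then
$$\frac{\log\trel(G_n,\beta_n)}{\Phi(\beta_n,\frac13\log n)}\longrightarrow1\qquad\mbox{in probability, as }n\to\infty.$$
\end{thm}
\begin{proof}
The dynamics is a product over components, so $\trel(G_n,\beta_n)$ is the largest relaxation time of a component. A uniform labelled tree on $m$ vertices has the law of $T_m$ for Poisson $\xi$, up to isomorphism of unrooted trees. For this $\xi$, we have $a=\infty$ and $\Psi=\Phi$. Given its vertex set, the largest tree component is uniform, where ties are broken by labels. The lower bound follows from Proposition \ref{propunif}(i) and (\ref{Psi}).

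For the upper bound, let $n'=\lceil n^{2/3+\eps}\rceil$ for small $\eps>0$. Call a tree \emph{slow} if $\log\trel>(1+\eps)\Phi(\beta_n,\frac12\log n')$ at inverse temperature $\beta_n$. By Proposition \ref{propunif}(ii), the proportion of slow trees on any given set of at most $n'$ vertices is $O(n^{-\zeta})$ for every $\zeta$.

A tree spans at most $n^{2j}$ graphs of surplus $j$. The probability that such a graph is a component of $G_n$ is $(p/(1-p))^j\le1$ times the corresponding probability for the tree. There are at most $n$ tree components. Hence, for fixed $j$, the expected number of components with at most $n'$ vertices, surplus $j$ and a slow spanning tree is $O(n^{1+2j-\zeta})$. This tends to zero when $\zeta$ is large.

Adding $j$ edges changes each $\pi(\sigma)$ by a factor between $e^{-2\beta j}$ and $e^{2\beta j}$. The same then holds for each conductance $\pi(\sigma)\pi(\sigma^v)/(\pi(\sigma)+\pi(\sigma^v))$. So $\trel$ increases by a factor of at most $e^{4\beta j}$. Since the largest surplus is bounded in probability and $\beta_n=o(\Phi(\beta_n,\frac13\log n))$, the upper bound follows on letting $\eps\downarrow0$.
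\end{proof}

\subsection{Mixing times and the range of universality}

Up to absolute constants, the total variation mixing time lies between $\trel$ and $\trel(1+\log(1/\min_\sigma\pi(\sigma)))$, see e.g.\ \cite[Section 1]{BKMP}. On a graph with $O(n)$ vertices and edges, the last factor is $O(\beta n)$. Theorems \ref{thm1} and \ref{thmER} therefore also hold for the mixing time.

Theorem \ref{thm2} identifies the offspring distributions in the class (\ref{hyp}) that share the constant $2/\log\lambda$. They are exactly those with $a\ge2\log\lambda$. In particular, the constant for critical percolation on a regular tree does not depend on the degree. In the Arrhenius regime $\beta/\log n\to\infty$, Theorem \ref{thm1} gives
$$\log\trel(T_n,\beta)\sim\frac{\beta\log n}{\min\{a,\log\lambda\}},$$
so the condition for universality there is the weaker $a\ge\log\lambda$.

Uniform ordered trees have $\xi(i)=2^{-i-1}$, and $a=\log2<\log\lambda$ by (\ref{lambda}). For them, $\log\trel\sim\beta\log_2n$ throughout the range of Theorem \ref{thm1}. Thus uniform ordered trees and uniform labelled trees have different leading asymptotics of $\log\trel$, although both have the Brownian continuum random tree as their scaling limit.

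\end{document}
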